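\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\law}{\mathcal L}
\newcommand{\D}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Representation of strictly stable distributions]{A short proof of the stochastic integral representation of strictly stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

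\begin{abstract}
Maejima, Rosi\'nski and Ueda determined the possible laws of $\int_0^\infty t^{-1/\al}dX_t$, where $X$ is a L\'evy process on $\rd$ and $0<\al<2$. For $\al\ne1$ these are all the strictly $\al$-stable laws. For $\al=1$ they are the strictly $1$-stable laws whose shift lies in the span of the support of the spectral measure. We give a short proof by cumulant functions, which needs no description of the L\'evy--Khintchine triplets for which the integral exists. The restriction on the shift comes from the divergence of $\int_0^\infty dt/t$, and each admissible shift is attained by solving one linear equation in $\rd$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\law(Y)$ for the law of a random vector $Y$ and $I(\rd)$ for the set of infinitely divisible laws on $\rd$. To each $\mu\in I(\rd)$ corresponds a L\'evy process $\{X^{(\mu)}_t\}$ with law $\mu$ at time $1$. Fix $0<\al<2$ and put
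\begin{equation}\label{Xi}
\Xi_\al(\mu)=\law\left(\int_0^\infty t^{-1/\al}dX^{(\mu)}_t\right).
\end{equation}
The integral is the limit in probability of $\int_\ep^T$ as $\ep\downarrow0$ and $T\uparrow\infty$, and $\D(\Xi_\al)$ is the set of $\mu$ for which this limit exists.

Other integrands produce the selfdecomposable laws \cite{JV,W} and the Goldie--Steutel--Bondesson and Thorin classes \cite{BMS}. The general theory of such improper integrals is developed in \cite{S07}. Maejima, Rosi\'nski and Ueda \cite[Theorem 3.3]{MRU} proved that \eqref{Xi} produces the strictly $\al$-stable laws, subject to a restriction on the shift when $\al=1$. Their result is Theorem \ref{main} below, and the purpose of this paper is to simplify its proof.

The proof in \cite{MRU}, the only earlier one known to us, rests on a full description of $\D(\Xi_\al)$ by L\'evy--Khintchine triplets. That description is derived from \cite{S07}, and for $\al=1$ it involves two conditionally convergent logarithmic moments. The triplet of $\Xi_\al(\mu)$ is then computed and converted into a spectral measure and a shift. For $\al=1$ the shift appears as a double limit. It is located by disintegrating the L\'evy measure along rays and applying a lemma on bounded functions on the sphere.

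The proof given here uses none of these steps. The main observation is that the shift of $\Xi_1(\mu)$ need not be computed for a general $\mu$. If a one-dimensional projection of the integral is constant, then the same projection of the L\'evy process is a pure drift, and this drift is zero because $1/t$ is not integrable. This is exactly the restriction in the theorem. In the other direction we need only finite L\'evy measures with bounded support. For these, one application of Fubini's theorem gives both the existence of the integral and its law.

Several ingredients are borrowed. Lemma \ref{crit} is an elementary part of \cite[Theorem 3.5]{S07}, and working with integral mappings through cumulant functions is an established method; see \cite{JV,J}. Lemma \ref{fub} rests on the classical Euler integrals for stable laws, for which see \cite[Lemma 14.11]{S99} and \cite{PP}. We prove both lemmas. From \cite{MRU} we take the use of time scaling to get strict stability, the driving processes for $\al\ne1$, and the idea of creating a shift for $\al=1$ by moving mass along rays. We take the logarithm of the new radius to be a linear function, so that the lemma on bounded functions is replaced by the solvability of a symmetric linear system.

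Two corollaries, which play no part in the proof of Theorem \ref{main}, recover the results of \cite{MRU} on injectivity and on shot-noise series. The first also gives an explicit subdomain on which $\Xi_1$ is a bijection onto its whole range.

\section{Preliminaries}

The cumulant function $C_\mu$ of $\mu\in I(\rd)$ is the unique continuous function with $C_\mu(0)=0$ and $\widehat\mu=e^{C_\mu}$. Note that $\re C_\mu=\log|\widehat\mu|\le0$. We use two standard facts.

\begin{itemize}
\item[(A)] If $\mu_n\in I(\rd)$ and $\mu_n\to\mu$ weakly, then $\mu\in I(\rd)$ and $C_{\mu_n}\to C_\mu$ pointwise \cite[Lemmas 7.5--7.8]{S99}. If $C_{\mu_n}\to0$ pointwise, then $\mu_n\to\delta_0$, by L\'evy's continuity theorem.
\item[(B)] For $0<a<b<\infty$, the law of $Y_{a,b}=\int_a^bt^{-1/\al}dX^{(\mu)}_t$ is infinitely divisible, with cumulant function $\int_a^bC_\mu(t^{-1/\al}z)\,dt$. This follows by approximating the integrand by step functions \cite[Proposition 2.5]{S07}.
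\end{itemize}

The class $S^0_\al(\rd)$ of strictly $\al$-stable laws consists of those $\sigma\in I(\rd)$ with $C_\sigma(bz)=b^\al C_\sigma(z)$ for all $b>0$ and $z\in\rd$. The theorem is stated in terms of their usual parameters, which we now recall. Let $S$ be the unit sphere of $\rd$. Put $k_\al(0)=0$ and, for real $u\ne0$,
$$
k_\al(u)=
\begin{cases}
-|u|^\al\left(1-i\tan\frac{\pi\al}2\,\sgn u\right),&\al\ne1,\\[3pt]
-|u|-i\frac2\pi u\log|u|,&\al=1.
\end{cases}
$$
By \cite[Theorem 14.10]{S99}, $\sigma\in S_\al^0(\rd)$ if and only if
\begin{equation}\label{spec}
C_\sigma(z)=\int_Sk_\al(\la z,\xi\ra)\,\lambda_1(d\xi)+i\la z,\tau\ra
\end{equation}
for a finite measure $\lambda_1$ on $S$ and a vector $\tau\in\rd$, where $\tau=0$ if $\al\ne1$, and $\int_S\xi\,\lambda_1(d\xi)=0$ if $\al=1$. The law $\sigma$ determines its \emph{spectral measure} $\lambda_1$ and its \emph{shift} $\tau$. Point masses correspond to $\lambda_1=0$, in which case $\spn\supp\lambda_1=\{0\}$.

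Finally, let $\nu$ be a finite measure on $\rd\setminus\{0\}$ with $\int|x|\,\nu(dx)<\infty$. Define $\mu_\nu\in I(\rd)$ by
$$
C_{\mu_\nu}(z)=\int\left(e^{i\la z,x\ra}-1-i\la z,x\ra\one_{\{\al>1\}}\right)\nu(dx).
$$
This is the compound Poisson law with L\'evy measure $\nu$, centered when $\al>1$.

\section{The results}

\begin{thm}[{\cite[Theorem 3.3]{MRU}}]\label{main}
Let $0<\al<2$.

(i) If $\al\ne1$, then $\Xi_\al(\D(\Xi_\al))=S_\al^0(\rd)$.

(ii) If $\al=1$, then, with $\lambda_1$ and $\tau$ as in \eqref{spec},
$$
\Xi_1(\D(\Xi_1))=\left\{\sigma\in S_1^0(\rd)\colon\tau\in\spn\supp\lambda_1\right\}.
$$
\end{thm}

The proof selects one preimage for each law in the range. For $v\in\rd$ let $S_v=\{e^{-\la v,\xi\ra}\xi\colon\xi\in S\}$, so that $v=0$ gives the sphere. When $\al=1$, let $\D_v$ be the set of laws $\mu_\nu$ such that $\nu$ is a finite measure on $S_v$ with $\int x\,\nu(dx)=0$.

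\begin{cor}\label{bij}
(i) If $\al\ne1$, then $\Xi_\al$ is a bijection from the set of laws $\mu_\nu$ with $\nu$ a finite measure on $S$ onto $S_\al^0(\rd)$.

(ii) $\Xi_1$ is a bijection from $\bigcup_{v\in\rd}\D_v$ onto $\Xi_1(\D(\Xi_1))$. It maps $\D_0$ onto $\{\sigma\in S_1^0(\rd)\colon\tau=0\}$.
\end{cor}

Part (i) and the statement on $\D_0$ are in \cite[Theorem 3.7]{MRU}. After that theorem the authors ask for a description of a larger subdomain on which $\Xi_1$ is injective and has full range. Such a subdomain is not unique, and part (ii) gives an explicit one.

\begin{cor}[{\cite[Theorem 3.4]{MRU}}]\label{series}
Let $\mu\ne\delta_0$ be a compound Poisson law, and let $X^{(\mu)}$ have jumps $V_1,V_2,\dots$ at times $\Gamma_1<\Gamma_2<\cdots$. The series $\sum_j\Gamma_j^{-1/\al}V_j$ converges a.s.\ exactly when $\mu\in\D(\Xi_\al)$, and its sum is then the integral in \eqref{Xi}.

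If $\al\le1$, every law in the range of $\Xi_\al$ has a compound Poisson preimage. If $\al>1$, a law $\sigma\in S_\al^0(\rd)$ has one exactly when some measurable $q>0$ on $S$ satisfies
\begin{equation}\label{q}
\int_Sq(\xi)^{\al/(\al-1)}\lambda_1(d\xi)<\infty,\qquad\int_Sq(\xi)\,\xi\,\lambda_1(d\xi)=0.
\end{equation}
\end{cor}

\section{Proofs}

\begin{lem}\label{crit}
A law $\mu\in I(\rd)$ belongs to $\D(\Xi_\al)$ if and only if the improper integral in \eqref{cum} converges for every $z\in\rd$. In that case
\begin{equation}\label{cum}
C_{\Xi_\al(\mu)}(z)=\int_0^\infty C_\mu(t^{-1/\al}z)\,dt.
\end{equation}
\end{lem}

\begin{proof}
If $Y_{\ep,T}$ converges in probability, then (A) and (B) give \eqref{cum}. Conversely, suppose the integral converges for every $z$. By (A) and (B), $Y_{a,b}\to0$ in probability as $a,b\to0$ and as $a,b\to\infty$. Hence $Y_{\ep,T}$ is Cauchy in probability.
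\end{proof}

\begin{lem}\label{fub}
Let $\nu$ be a finite measure on $\rd\setminus\{0\}$ with bounded support. If $\al=1$, assume also that $\int x\,\nu(dx)=0$. Then $\mu_\nu\in\D(\Xi_\al)$ and
$$
C_{\Xi_\al(\mu_\nu)}(z)=c_\al\int k_\al(\la z,x\ra)\,\nu(dx),
$$
where $c_\al>0$ depends only on $\al$, and $c_1=\pi/2$.
\end{lem}

\begin{proof}
Let $h$ be $0$, $\one_{(t_0,\infty)}$ or $1$ according as $\al<1$, $\al=1$ or $\al>1$, with $t_0>0$ to be chosen. For $\re w\ge0$ put
$$
G(w,t)=e^{-wt^{-1/\al}}-1+wt^{-1/\al}h(t),\qquad F(w)=\int_0^\infty G(w,t)\,dt.
$$
For $\re\zeta\ge0$ we have $|e^{-\zeta}-1|\le2\wedge|\zeta|$ and $|e^{-\zeta}-1+\zeta|\le|\zeta|^2$. So, for $w$ in a bounded set, $G(w,\cdot)$ is dominated by a fixed integrable function. In particular $F$ is continuous on $\re w\ge0$ and holomorphic on $\re w>0$.

For real $w>0$, the substitution $t=w^\al s$ gives
$$
F(w)=F(1)w^\al\quad(\al\ne1),\qquad F(w)=w(F(1)+\log w)\quad(\al=1),
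$$
the latter because replacing $t_0$ by $t_0/w$ adds $\log w$ to $F(1)$. For the same reason we can choose $t_0$ so that $F(1)=0$ when $\al=1$. Both formulas extend to $\re w\ge0$, with principal branches, by analytic continuation and continuity. At $w=-iu$ they read
\begin{equation}\label{euler}
\int_0^\infty G(-iu,t)\,dt=c_\al k_\al(u),\qquad u\in\R.
\end{equation}
Here $c_1=\pi/2$, and $c_\al=-F(1)\cos\frac{\pi\al}2$ for $\al\ne1$. The latter is positive because $G(1,t)$ has the sign of $\al-1$.

Now $C_{\mu_\nu}(t^{-1/\al}z)=\int G(-i\la z,x\ra,t)\,\nu(dx)$ for all $t>0$; when $\al=1$, the term containing $h$ integrates to zero. Integrate over $t$ and apply Fubini's theorem, \eqref{euler} and Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $\sigma=\Xi_\al(\mu)$. The substitution $t=b^\al s$ in \eqref{cum} gives $C_\sigma(bz)=b^\al C_\sigma(z)$, so $\sigma\in S_\al^0(\rd)$.

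Let $\al=1$ and let $z$ be orthogonal to $\supp\lambda_1$. By \eqref{spec} and \eqref{cum},
\begin{equation}\label{key}
i\la z,\tau\ra=\int_0^\infty C_\mu(z/t)\,dt.
\end{equation}
The real part of the integrand is continuous and nonpositive, and its integral is zero, so it vanishes identically. Thus the characteristic function of $\la z,X_1^{(\mu)}\ra$ has modulus one everywhere, and $\la z,X_1^{(\mu)}\ra$ is a.s.\ a constant $a$. Then $C_\mu(z/t)=ia/t$, and convergence in \eqref{key} forces $a=0$. Hence $\la z,\tau\ra=0$ for every such $z$, that is, $\tau\in\spn\supp\lambda_1$.

\emph{Sufficiency.} Let $\sigma\in S_\al^0(\rd)$ and put $\lambda=\lambda_1/c_\al$. If $\al\ne1$, Lemma \ref{fub} gives $\sigma=\Xi_\al(\mu_\lambda)$.

Let $\al=1$ and $\tau\in\spn\supp\lambda$. Consider the symmetric linear map
$$
Qv=\int_S\la v,\xi\ra\,\xi\,\lambda(d\xi),\qquad v\in\rd.
$$
Since $\la v,Qv\ra=\int_S\la v,\xi\ra^2\lambda(d\xi)$, its kernel is $(\supp\lambda)^\perp$, and so its range is $\spn\supp\lambda$. Choose $v$ with $Qv=\tau$, and set
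\begin{equation}\label{nu}
\nu(B)=\int_S\one_B\big(e^{-\la v,\xi\ra}\xi\big)\,e^{\la v,\xi\ra}\lambda(d\xi).
\end{equation}
This measure is finite, has bounded support, and satisfies $\int x\,\nu(dx)=\int_S\xi\,\lambda(d\xi)=0$. Lemma \ref{fub} and the identity $e^sk_1(e^{-s}u)=k_1(u)+i\frac2\pi us$ give
\begin{equation}\label{shift}
C_{\Xi_1(\mu_\nu)}(z)=\frac\pi2\int_Sk_1(\la z,\xi\ra)\,\lambda(d\xi)+i\la z,Qv\ra.
\end{equation}
The right-hand side is $C_\sigma(z)$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bij}]
(i) By Lemma \ref{fub}, $\Xi_\al(\mu_\nu)$ is the strictly $\al$-stable law with spectral measure $c_\al\nu$.

(ii) The finite measures $\nu$ on $S_v$ with $\int x\,\nu(dx)=0$ are exactly the measures \eqref{nu} with $\lambda$ finite and $\int_S\xi\,\lambda(d\xi)=0$. By \eqref{shift}, $\Xi_1(\mu_\nu)$ has spectral measure $\frac\pi2\lambda$ and shift $Qv$. This gives both statements about images. These parameters determine $\lambda$, and they determine $v$ modulo $\ker Q=(\supp\lambda)^\perp$. Hence they determine $\la v,\xi\ra$ for $\xi\in\supp\lambda$, and therefore $\nu$.
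\end{proof}

\begin{proof}[Proof of Corollary \ref{series}]
The process $Z_T=\sum_{\Gamma_j\le T}\Gamma_j^{-1/\al}V_j$ runs through the partial sums of the series, and $Z_T=Y_{\ep,T}$ when $\ep<\Gamma_1$. It is right-continuous with independent increments. So Ottaviani's inequality gives, for $\delta>0$,
$$
(1-p)\,P\Big(\sup_{T\ge a}|Z_T-Z_a|>2\delta\Big)\le p,\qquad p=\sup_{a\le s\le t}P(|Z_t-Z_s|>\delta).
$$
Thus $Z_T$ converges in probability as $T\to\infty$ if and only if it converges a.s. This proves the first assertion. For $\al\le1$, the preimages constructed above are compound Poisson.

Let $\al>1$. Lemma \ref{fub} then holds, with the same proof, for every finite $\nu$ with $\int|x|^\al\nu(dx)<\infty$, because by scaling $\int_0^\infty|G(-iu,t)|\,dt$ is a constant times $|u|^\al$. Let $\mu$ be compound Poisson with L\'evy measure $\nu$. Tonelli's theorem and the real part of \eqref{euler} give
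$$
-\int_0^\infty\re C_\mu(t^{-1/\al}z)\,dt=c_\al\int|\la z,x\ra|^\al\nu(dx),
$$
so $\mu\in\D(\Xi_\al)$ requires $\int|x|^\al\nu(dx)<\infty$. Under this condition $C_\mu(z)-C_{\mu_\nu}(z)=i\int\la z,x\ra\,\nu(dx)$. As $t^{-1/\al}$ is not integrable, Lemma \ref{crit} shows that $\mu\in\D(\Xi_\al)$ exactly when, in addition, $\int x\,\nu(dx)=0$. In that case $\mu=\mu_\nu$. By the homogeneity of $k_\al$, the spectral measure $\lambda_1$ of $\Xi_\al(\mu)$ is then the image of $\rho(dx)=c_\al|x|^\al\nu(dx)$ under $x\mapsto x/|x|$.

We finish as in \cite{MRU}. Let $q(\xi)$ be the conditional expectation of $|x|^{1-\al}$ given $x/|x|=\xi$ under the finite measure $\rho$; take $q=1$ if $\rho=0$. Jensen's inequality bounds the first integral in \eqref{q} by $c_\al\nu(\rd)$, and the second equals $c_\al\int x\,\nu(dx)=0$. Conversely, given \eqref{q}, put $g=q^{1/(1-\al)}$ and let $\nu$ be the image of $c_\al^{-1}g^{-\al}\lambda_1$ under $\xi\mapsto g(\xi)\xi$. Then $\nu$ is finite, $\int x\,\nu(dx)=0$, and the corresponding $\rho$ has image $\lambda_1$ under $x\mapsto x/|x|$.
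\end{proof}

\section{Final remarks}

\begin{rem}
The two parts of Theorem \ref{main} can be stated as one. By \eqref{spec}, a law $\sigma\in S_\al^0(\rd)$ is carried by the hyperplane $\{x\colon\la z,x\ra=a\}$ exactly when $z\perp\supp\lambda_1$ and $a=\la z,\tau\ra$. So, for every $0<\al<2$, the range of $\Xi_\al$ consists of the strictly $\al$-stable laws that are not carried by any hyperplane missing the origin. For $\al\ne1$ this condition holds automatically, since $\tau=0$.
\end{rem}

\begin{ex}
Let $d=1$ and let $\sigma$ be the Cauchy law with $C_\sigma(z)=-\pi a|z|+i\tau z$, where $a>0$. Then $\lambda=a(\delta_1+\delta_{-1})$ and $v=\tau/(2a)$. By \eqref{nu}, $\sigma$ is the law of $\int_0^\infty t^{-1}dX_t$ for
$$
X_t=e^{-v}N_1(ae^{v}t)-e^{v}N_2(ae^{-v}t),
$$
where $N_1$ and $N_2$ are independent standard Poisson processes. The case $\tau=0$ is the formula in \cite[Theorem 3.7(ii)]{MRU}.
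\end{ex}

\end{document}
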